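\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{theorem}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Id}{Id}

\title[The dynamical Mordell--Lang theorem for \'etale maps]{The dynamical Mordell--Lang theorem for \'etale maps via the Artin--Rees lemma}
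\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dynamical Mordell--Lang conjecture, unramified maps, Artin--Rees lemma}
\subjclass[2020]{Primary 37P55; Secondary 11B37}

\begin{document}

\begin{abstract}
We give a short algebraic proof of the theorem of Bell, Ghioca and Tucker that the dynamical Mordell--Lang conjecture holds for \'etale endomorphisms. We work in the local ring of a closed point, using the binomial theorem, division of polynomials, and the Artin--Rees lemma. The proof needs no $p$-adic embedding, no analytic functions, and no reduction to the smooth case. It applies equally to unramified endomorphisms of schemes of finite type in characteristic zero, and to orbits of subschemes.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $\Phi$ be an endomorphism of a complex quasiprojective variety $X$, and fix a closed subvariety $V$ and a point $\alpha\in X(\C)$. The visits to $V$ of the orbit $\cO_\Phi(\alpha)=\{\Phi^n(\alpha):n\in\N\}$ are recorded by the \emph{return set}
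\[
S=\{n\in\N:\Phi^n(\alpha)\in V(\C)\}.
\]
If the orbit meets a periodic subvariety contained in $V$, then $S$ contains an infinite arithmetic progression. Denis \cite{Den} asked whether $S$ can be infinite in any other way.

\begin{question}
Must an infinite return set contain an infinite arithmetic progression?
\end{question}

Denis gave a positive answer for automorphisms of projective space, and Bell \cite{Bel} did so for automorphisms of affine varieties. Ghioca and Tucker \cite{GT} then formulated the dynamical Mordell--Lang conjecture. Here and below an \emph{arithmetic progression} is a set $\{Nn+\ell:n\in\N\}$ with $N,\ell\in\N$; we allow $N=0$.

\begin{conjecture}
\label{DML}
Every return set is a finite union of arithmetic progressions.
\end{conjecture}

The conjecture is known for \'etale maps, by Bell, Ghioca and Tucker \cite{BGT}, and for endomorphisms of the affine plane, by Xie \cite{Xie17,Xie23}. See \cite{Xie23} for a survey and \cite{XYZ} for a recent case. This paper concerns the \'etale case.

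The proof in \cite{BGT} follows the $p$-adic method of Skolem \cite{Sko}, Mahler \cite{Mah} and Lech \cite{Lec}. Its interpolation step was greatly shortened by Poonen \cite{Poo}. The resulting argument, the simplest we have found in the literature (see \cite[Section 3.1]{Ame} for an account), has five steps.
\begin{enumerate}
\item Reduce to a smooth irreducible $X$, by induction on the dimension.
\item Choose a smooth model over a finitely generated ring, and embed that ring in some $\Z_p$ by Lech's embedding lemma.
\item At a periodic residue class, identify the completed local ring with a power series ring. Rescale and iterate, to obtain an analytic self-map of a polydisc congruent to the identity.
\item Interpolate its iterates by a series converging in a Tate algebra.
\item Apply Strassmann's theorem on the zeros of analytic functions.
\end{enumerate}
Xie \cite[Section 8]{Xie23} has generalized the analytic part in the language of Berkovich spaces.

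We keep from this list only the choice of a model, which need not be smooth, and the passage to a periodic residue class. The rest is replaced by two short propositions on Noetherian local rings, in which every sum is finite. We recover the full statement of \cite[Theorem 1.3]{BGT}.

\begin{theorem}
\label{main}
Let $X$ be a complex quasiprojective variety, possibly singular or reducible, and suppose that $\Phi:X\to X$ is \'etale, or merely unramified. Then, for all $V$ and $\alpha$ as above, the return set is a finite union of arithmetic progressions. In particular, $V(\C)\cap\cO_\Phi(\alpha)$ is a finite union of orbits $\cO_{\Phi^N}(\Phi^\ell(\alpha))$ with $N,\ell\in\N$.
\end{theorem}

The idea is as follows. We define everything over a Noetherian local ring $(R,\fq)$ contained in $\C$ and having finite residue field. Along a suitable progression, the values of a function on the orbit take the form
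\[
u(n)=\sum_{k=0}^n\binom nk a_k,\qquad a_k\in\fq^{ck},
\]
with $c$ as large as we wish. We show that \emph{if $u$ has $d$ zeros, then all its values lie in $\fq^d$}. So if $u$ has infinitely many zeros, it vanishes identically.

The proof is still a congruence argument in Skolem's tradition, and it borrows three ideas. Expanding the iterates in powers of the difference operator $\Phi^*-\Id$ is Poonen's device \cite{Poo}. Letting a map act on the finite quotients of a local ring is classical; compare Bass and Lubotzky \cite{BaLu} and Fakhruddin \cite{Fak}. Avoiding Strassmann's theorem by truncating and dividing out the known zeros comes from Hansel's proof of the Skolem--Mahler--Lech theorem \cite{Han}, whose key lemma is essentially Proposition~\ref{zeros} for sequences of integers. Our contribution is the observation that the Artin--Rees lemma controls the denominators in that division (Lemma~\ref{denominators}), so that the three ideas can be combined over the original ring of definition. This is what removes the embedding, the coordinates and the analysis.

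The paper is organized as follows. Section~\ref{prelim} lists the standard facts we use and estimates the powers of the difference operator. Section~\ref{sums} treats the zeros of sequences such as $u$. Theorem~\ref{main} is proved in Section~\ref{proof}. Section~\ref{applications}, which is not needed for that proof, applies the argument to orbits of subschemes.

\begin{notation}
We put $\N=\{0,1,2,\dots\}$. Rings are commutative with identity, and $(R,\fq)$ denotes a local ring together with its maximal ideal. A ring $R$ is \emph{torsion-free} if its additive group is; we then regard it as a subring of $R\otimes_\Z\Q$.
\end{notation}

\section{Preliminary results from commutative algebra}
\label{prelim}

In this section we state the results that we quote, and then prove the only proposition that depends on the map being unramified.

\subsection{Standard facts}
\begin{itemize}
\item[(F1)] (Artin--Rees \cite[Corollary 10.10]{AM}.) For ideals $\fq$ and $\fb$ of a Noetherian ring, there is $e\in\N$ such that $\fq^{j+e}\cap\fb=\fq^j(\fq^e\cap\fb)$ for all $j\in\N$.
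\item[(F2)] (Krull \cite[Corollary 10.20]{AM}.) In a Noetherian local ring $(R,\fq)$ we have $\bigcap_d\fq^d=0$.
\item[(F3)] (Nullstellensatz \cite[Chapter 7, Exercise 6]{AM}.) The quotient of a finitely generated ring by a maximal ideal is finite.
\item[(F4)] (Models \cite[8.8.2, 8.10.5, 17.7.8]{EGA}.) Finitely many schemes of finite type over a field $K$, and finitely many $K$-morphisms between them, arise by base change from schemes of finite type and morphisms over a finitely generated subring of $K$. The models of closed immersions can be taken to be closed immersions, and the models of unramified morphisms to be unramified.
\end{itemize}
Recall also that \'etale morphisms are unramified, that composites of unramified morphisms are unramified, and that for an unramified morphism $\Phi$ the maximal ideal at $\Phi(x)$ generates the maximal ideal at $x$.

\subsection{Unramified endomorphisms of local rings}

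\begin{proposition}
\label{differences}
Let $(A,\fm)$ be a Noetherian local ring with finite residue field, and let $\sigma$ be a ring endomorphism of $A$ with $\sigma(\fm)A=\fm$. For every integer $c\ge1$ there is $N\ge1$ such that the additive map $\Delta=\sigma^N-\Id$ satisfies
\[
\Delta^k(A)\subseteq\fm^{ck}\qquad\text{for all }k\in\N.
\]
\end{proposition}

\begin{proof}
An endomorphism of a finite field is surjective, so $A=\sigma(A)+\fm$. Hence
\[
\fm^j=\sigma(\fm^j)A\subseteq\sigma(\fm^j)+\fm^{j+1},
\]
and by induction $A=\sigma(A)+\fm^j$ for every $j$. Thus $\sigma$ induces a surjection, and therefore a permutation, of the finite ring $A/\fm^{c+1}$. Let $N$ be the order of this permutation. Then $\Delta(A)\subseteq\fm^{c+1}$.

It suffices to show that $\Delta(\fm^j)\subseteq\fm^{j+c}$ for all $j\in\N$. This holds for $j=0$. If it holds for $j$, then for $a\in\fm$ and $b\in\fm^j$ we have
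\[
\Delta(ab)=\Delta(a)\,\sigma^N(b)+a\,\Delta(b)\in\fm^{j+1+c}.
\]
These products generate $\fm^{j+1}$ additively, so it holds for $j+1$.
\end{proof}

\section{Zeros of binomial sums}
\label{sums}

In this section $(R,\fq)$ is a torsion-free Noetherian local ring whose residue field has characteristic $p>0$. By (F1) with $\fb=pR$, we can fix $e\in\N$ such that
\[
\fq^{j+e}\cap pR\subseteq p\,\fq^j\qquad\text{for all }j\in\N.
\]
In other words, a division by $p$ that can be carried out in $R$ loses at most $e$ powers of $\fq$.

\begin{lemma}
\label{denominators}
Let $d\in\N$ and $y\in R$. If $y=\sum_{k=0}^M y_k/p^k$ with $y_k\in\fq^{d+ek}$, then $y\in\fq^d$.
\end{lemma}

\begin{proof}
We use induction on $M$, the case $M=0$ being trivial. If $M\ge1$, multiplying the equation by $p^M$ shows that $y_M\in pR$. By the choice of $e$, we have $y_M/p\in\fq^{d+e(M-1)}$. Replacing $y_{M-1}$ by $y_{M-1}+y_M/p$ now shortens the sum.
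\end{proof}

\begin{proposition}
\label{zeros}
Let $a_k\in\fq^{(e+1)k}$ for each $k\in\N$, and put
\[
u(n)=\sum_{k=0}^n\binom nk a_k.
\]
If $u$ has $d\ge1$ distinct zeros in $\N$, then $u(n)\in\fq^d$ for all $n\in\N$. If $u$ has infinitely many zeros in $\N$, then it is identically zero.
\end{proposition}

\begin{proof}
The second assertion follows from the first by (F2). For the first, let $n_1,\dots,n_d$ be distinct zeros, and let $Q(T)=\prod_{i=1}^d(T-n_i)$. Divide in $\Q[T]$:
\[
\binom Tk=Q(T)s_k(T)+r_k(T),\qquad\deg r_k<d.
\]
We have $s_k=0$ for $k<d$. Also $k!\,s_k\in\Z[T]$, because $k!\binom Tk$ and $Q$ have integer coefficients and $Q$ is monic.

Fix $n\in\N$, and let $M=\max(d,n,n_1,\dots,n_d)$. For every integer $t$ with $0\le t\le M$,
\[
u(t)=\sum_{k=0}^M\binom tk a_k=Q(t)\sum_{k=d}^M s_k(t)a_k+\sum_{k=0}^M r_k(t)a_k.
\]
The last sum is a polynomial in $t$ of degree less than $d$, with coefficients in $R\otimes\Q$, which vanishes at $n_1,\dots,n_d$. It is zero, since the Vandermonde matrix of the $n_i$ is invertible over $\Q$. Taking $t=n$, we get
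\begin{equation}
\label{tail}
u(n)\in\sum_{k=d}^M\Z\cdot\frac{a_k}{k!}.
\end{equation}
The exponent of $p$ in $k!$ is $\sum_{i\ge1}\lfloor k/p^i\rfloor\le k$, and integers prime to $p$ are units of $R$. So $p^k/k!\in R$, and for $k\ge d$ we have
\[
\frac{a_k}{k!}\in p^{-k}\fq^{(e+1)k}\subseteq p^{-k}\fq^{d+ek}.
\]
Since $u(n)\in R$, Lemma~\ref{denominators} and \eqref{tail} give $u(n)\in\fq^d$.
\end{proof}

\section{Proof of the main result}
\label{proof}

We begin with the version of Theorem~\ref{main} over a local ring.

\begin{theorem}
\label{local}
Let $(R,\fq)$ be a torsion-free Noetherian local ring with finite residue field. Let $\cX$ be an $R$-scheme of finite type, $\Phi$ an unramified $R$-endomorphism of $\cX$, $\cV$ a closed subscheme, and $\alpha\in\cX(R)$. Then $\{n\in\N:\Phi^n(\alpha)\in\cV(R)\}$ is a finite union of arithmetic progressions.
\end{theorem}

\begin{proof}
The set $\cX(R/\fq)$ is finite, so the reductions of the points $\Phi^n(\alpha)$ modulo $\fq$ repeat with some period $r\ge1$ from some index $n_0$ on. It suffices to prove the theorem for each of the pairs $(\Phi^r,\Phi^i(\alpha))$ with $n_0\le i<n_0+r$. We may therefore assume that $\Phi$ fixes the point $x\in\cX$ to which $\alpha$ sends the closed point of $\Spec R$.

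Let $(A,\fm)$ be the local ring of $\cX$ at $x$, and let $I\subseteq A$ be the stalk of the ideal sheaf of $\cV$. The morphisms $\Phi$ and $\alpha$ induce local homomorphisms
\[
\sigma:A\to A\qquad\text{and}\qquad\varepsilon:A\to R.
\]
The point $\Phi^n(\alpha)$ is the morphism $\Spec R\to\Spec A\to\cX$ given by $\varepsilon\sigma^n$. Thus
\begin{equation}
\label{membership}
\Phi^n(\alpha)\in\cV(R)\iff\varepsilon(\sigma^nf)=0\text{ for all }f\in I.
\end{equation}

The ring $A$ is Noetherian, its residue field embeds in $R/\fq$, and $\sigma(\fm)A=\fm$ because $\Phi$ is unramified. Choose $e$ for $R$ as in Section~\ref{sums}, and let $N$ and $\Delta=\sigma^N-\Id$ be given by Proposition~\ref{differences} with $c=e+1$. Fix $\ell\in\{0,\dots,N-1\}$. For $f\in I$, the binomial theorem applied to $\sigma^{Nn}=(\Id+\Delta)^n$ gives
\begin{equation}
\label{expansion}
\varepsilon(\sigma^{Nn+\ell}f)=\sum_{k=0}^n\binom nk\,\varepsilon(\Delta^k\sigma^\ell f),
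\end{equation}
where $\varepsilon(\Delta^k\sigma^\ell f)\in\varepsilon(\fm^{(e+1)k})\subseteq\fq^{(e+1)k}$.

Suppose that $\Phi^{Nn+\ell}(\alpha)\in\cV(R)$ for infinitely many $n$. Then for each $f\in I$ the sequence \eqref{expansion} has infinitely many zeros, so it is identically zero by Proposition~\ref{zeros}. By \eqref{membership}, $\Phi^{Nn+\ell}(\alpha)\in\cV(R)$ for all $n$. Thus each of the $N$ progressions $\{Nn+\ell:n\in\N\}$ either lies in the return set or meets it in a finite set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (F4), the data $X,\Phi,V,\alpha$ have a model over a finitely generated ring $R_0\subset\C$, in which the endomorphism is unramified and the subscheme is closed. Let $R\subset\C$ be the localization of $R_0$ at any maximal ideal. It is a torsion-free Noetherian local ring, and its residue field is finite by (F3). Base change to $R$ gives data $\cX,\Phi,\cV,\alpha$ as in Theorem~\ref{local}. Since $R\to\C$ is injective, a point of $\cX(R)$ lies in $\cV(R)$ exactly when the corresponding complex point lies in $V(\C)$. So the return set over $\C$ is the one described by Theorem~\ref{local}.
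\end{proof}

\begin{remark}
The exponent $e+1$ in Proposition~\ref{zeros} cannot be replaced by $e$. For $R=\Z_{(2)}$ we may take $e=1$, and the nonzero sequence $(-1)^n-1=\sum_{k=1}^n\binom nk(-2)^k$ vanishes at every even $n$.
\end{remark}

\section{Applications}
\label{applications}

The ring $R$ in Theorem~\ref{local} need not be a domain, so the point $\alpha$ can be replaced by a subscheme. Such a statement was proved by Bell and Lagarias \cite{BeLa} for automorphisms of affine schemes, and by Lesieutre and Litt \cite[Theorem 1.1]{LL} for \'etale endomorphisms of smooth varieties, in both cases by $p$-adic interpolation. For forward iterates, the following theorem contains both results. The use of associated primes in its proof is taken from \cite{LL}.

\begin{theorem}
\label{subschemes}
Let $X$ be a scheme of finite type over a field $K$ of characteristic zero, let $\Phi$ be an unramified $K$-endomorphism of $X$, and let $Y$ and $V$ be closed subschemes. Then the set of $n\in\N$ for which $\Phi^n|_Y$ factors through $V$ is a finite union of arithmetic progressions.
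\end{theorem}

\begin{proof}
Choose a model $\cX,\Phi,\cY,\cV$ over a finitely generated ring $R_0\subset K$, as in (F4). The condition on $n$ is local on $Y$, and the class of finite unions of arithmetic progressions is closed under finite intersections. So we may replace $\cY$ by an affine open subscheme $\Spec B_0$, and $Y$ by $\Spec(B_0\otimes_{R_0}K)$.

Let $B$ be the image of $B_0$ in $B_0\otimes_{R_0}K$. It is a finitely generated torsion-free ring, and $\cY\to\cX$ defines a point $\alpha\in\cX(B)$. Let $J_n\subseteq B$ be the ideal defining the preimage of $\cV$ under $\Phi^n\circ\alpha$. Since $B$ is a subring of the coordinate ring of $Y$, the map $\Phi^n|_Y$ factors through $V$ if and only if $J_n=0$.

Choose maximal ideals $\fq_1,\dots,\fq_s$ of $B$ such that every associated prime of $B$ lies in one of them, and put $R_i=B_{\fq_i}$. The annihilator of a nonzero element of $B$ lies in an associated prime, so $B\to\prod_iR_i$ is injective. Hence $J_n=0$ if and only if $J_nR_i=0$ for every $i$. For each $i$, the set of $n$ with $J_nR_i=0$ is a finite union of arithmetic progressions, by (F3) and Theorem~\ref{local} applied to $\cX\times_{R_0}R_i$. Intersecting these $s$ sets finishes the proof.
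\end{proof}

\end{document}
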